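# Coalescents driven by mobility: entrance from dust and self-similar asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider finitely many clusters of total mass one, in which two clusters of masses $x$ and $y$ merge at rate $f(x)+f(y)$. The mobility $f$ is continuous and non-increasing, and satisfies $\int_0^1 dx/(xf(x))<\infty$. The main examples are $f(x)=x^{-\alpha}$, for any $\alpha>0$.

We prove that this Marcus–Lushnikov process extends to a Feller process on the compact set of all mass partitions, dust included, and we identify all its entrance laws. In particular, there is a unique standard coalescent, and it is the limit of every finite system whose initial masses tend to zero. For these kernels, this solves Aldous's problem of constructing standard coalescents beyond the constant, additive and multiplicative cases.

In the second part, we deduce the scaling hypothesis for Smoluchowski's equation with kernel $x^{-\alpha}+y^{-\alpha}$, including heavy-tailed initial data and regularly varying mobilities. The proofs place the clusters on a circle, following the exchangeability principle of Marckert and Varin.

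## 1. Introduction

We study populations of clusters that merge two at a time, and in which small clusters are more mobile than large ones. Two pictures may be kept in mind.

- Islands of atoms diffuse on a crystal surface and stick together when they meet. In the plane, the encounter rate of two islands is usually modelled, up to logarithmic corrections, by the sum of their diffusivities. The diffusivity typically decays like a power of the mass.
- A population is divided into groups. From time to time a group joins another one, chosen at random, and small groups do so more often.

Both pictures lead to the merging rate
$$K(x,y)=f(x)+f(y),\tag{1.1}$$
with $f$ non-increasing. One expects such a system to forget its microscopic initial state. There are two classical ways to make this precise.

(a) *The stochastic problem.* Start from $n$ clusters of mass $1/n$. Does the process converge as $n\to\infty$? Is the limit the only coalescent that emerges from infinitesimal clusters?

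(b) *The deterministic problem*, known as the scaling hypothesis. Do the solutions of Smoluchowski's coagulation equation converge, after rescaling, to a unique self-similar profile?

Aldous's survey [2] sets out both questions for general kernels. They are well understood for the three solvable kernels $1$, $x+y$ and $xy$. This paper answers both for a class of kernels (1.1) that contains $x^{-\alpha}+y^{-\alpha}$ for every $\alpha>0$.

### 1.1 Content of the paper and organisation

Section 1.2 defines the models. The answer to (a) is stated in Section 1.3 and the answer to (b) in Section 1.4. Earlier work is discussed in Section 1.5.

In Section 2 we realise the coalescent on a circle, where the law of the blocks is a product of one-block probabilities. From this we derive our main estimate, Theorem 2.5. It bounds the effect of a change of rates by an average over random sets of clusters, uniformly in the number of clusters.

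In Section 3 we combine this estimate with the law of large numbers to solve (a). In Section 4 we take the initial masses at random and solve (b). An appendix collects the notation.

### 1.2 Admissible mobilities and their coalescents

**Definition 1.1.** Let $f:(0,\infty)\to(0,\infty)$ be continuous and non-increasing, and put $\tau=1/f$. We call $f$ *admissible* if
$$\Theta(y):=\int_0^y\tau(z)\,\frac{dz}{z}<\infty\qquad(y>0).$$
Then $\tau(0+)=0$, and we set $\tau(0)=0$. For admissible functions, $f_k\to f$ means that the convergence is pointwise and that $\Theta_k(1)\to\Theta(1)$.

If $f_k\to f$, monotonicity shows that $\tau_k\to\tau$ and $\Theta_k\to\Theta$ locally uniformly on $[0,\infty)$.

A *configuration* is a sequence $\mathbf m=(x;m_1,m_2,\dots)$ with $m_1\ge m_2\ge\dots\ge0$ and $\sum m_i\le x$. Here $x$ is the total mass, and $x-\sum m_i$ is the mass of the *dust*. Convergence in the set $\mathcal S$ of configurations means convergence of $x$ and of each $m_i$. Since $m_i\le x/i$, it implies convergence of $(m_i)$ in the $\ell^2$ norm $|\cdot|_2$.

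A configuration is *finite* if it has no dust and finitely many positive masses. Let $\nabla$ be the compact set of configurations with $x=1$. Let $\mathcal F_b\subset\nabla$ consist of the finite configurations with exactly $b$ positive masses. The set $\mathcal F=\bigcup_b\mathcal F_b$ is dense in $\nabla$. The point $\mathbf 0=(1;0,0,\dots)$ is pure dust.

The *$f$-coalescent* $(X_t)$ is the Markov chain on finite configurations in which each pair of clusters merges at rate (1.1). Up to a constant time factor, it is the Marcus–Lushnikov process.

### 1.3 Main universality results: deterministic masses

**Theorem 1.2.** *Let $f$ be admissible.*

(i) *There is a unique Feller process on $\nabla$ which, started from any point of $\mathcal F$, is the $f$-coalescent. Write $\mathbb P^f_{\mathbf m}$ for its law from $\mathbf m$.*

(ii) *If $f_k\to f$ and $\mathbf m^k\in\mathcal F$ converges to $\mathbf m\in\nabla$, then $\mathbb P^{f_k}_{\mathbf m^k}\to\mathbb P^f_{\mathbf m}$ weakly on the Skorokhod space $D([0,\infty),\nabla)$.*

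(iii) *From every starting point, almost surely $X_t\in\mathcal F$ for all $t>0$.*

(iv) *Let $(X_t)_{t>0}$ be any $\mathcal F$-valued càdlàg Markov process with the transitions of the $f$-coalescent. Then $X_{0+}$ exists in $\nabla$ almost surely. Given $X_{0+}=\mathbf m$, the process has law $\mathbb P^f_{\mathbf m}$.*

We call $\mathbb P^f_{\mathbf 0}$ the *standard $f$-coalescent*.

**Corollary 1.3.**

(i) *The standard $f$-coalescent is the only process as in Theorem 1.2(iv) whose largest mass tends to $0$ as $t\downarrow0$. It is the limit of any sequence of $f$-coalescents of total mass one whose largest initial mass tends to $0$.*

(ii) *Let $f$ be positive, continuous and non-increasing on $[1,\infty)$, and regularly varying at infinity with index $-\alpha<0$. Let $X^{(n)}$ be the coalescent with rates (1.1) started from $n$ unit masses. Then $(n^{-1}X^{(n)}_{t/f(n)})_{t\ge0}$ converges in law to the standard $x^{-\alpha}$-coalescent.*

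### 1.4 Main results for Smoluchowski's equation

Write $\langle c,\psi\rangle=\int\psi\,dc$. A *solution* is a family $(c_t)$ of finite measures on $(0,\infty)$, with $\langle c_t,1\rangle$ locally bounded and $\langle c_t,f\rangle$ locally integrable, such that
$$\langle c_t,\psi\rangle=\langle c_0,\psi\rangle+\frac12\int_0^t\!\!\iint K(x,y)\,[\psi(x+y)-\psi(x)-\psi(y)]\,c_r(dx)\,c_r(dy)\,dr\tag{1.2}$$
for all bounded measurable $\psi$. Proposition 4.1 below shows that each nonzero finite $c_0$ has exactly one solution.

Put $\Phi(q)=\langle c_0,1-e^{-qx}\rangle$. If $c_0$ has mass $\langle c_0,x\rangle=1$, then $\Phi(q)\sim q$ as $q\downarrow0$. Let $\mathsf D_\sigma c$ be the image of $c$ under $x\mapsto x/\sigma$.

**Theorem 1.4.** *For each $\alpha>0$ and $\rho\in(0,1]$, there is a finite measure $\mu_{\alpha,\rho}$ on $(0,\infty)$ with the following properties.*

(i) *Let $f$ be admissible and regularly varying at infinity with index $-\alpha$. Let $(c_t)$ be a solution for which $\Phi$ is regularly varying at $0$ with index $\rho$. If $\sigma=\sigma(t)\to\infty$ and $tf(\sigma)\Phi(1/\sigma)\to1$, then*
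$$\Phi(1/\sigma)^{-1}\,\mathsf D_\sigma c_t\longrightarrow\mu_{\alpha,\rho}\qquad\text{weakly, as }t\to\infty.$$

(ii) *Let $f(x)=x^{-\alpha}$ and $\sigma=t^{1/(\alpha+\rho)}$. Then $\mu_{\alpha,\rho}$ is the unique finite measure $\mu$ such that $\langle\mu,1-e^{-qx}\rangle\sim q^\rho$ as $q\downarrow0$ and $t\mapsto\sigma^{-\rho}\mathsf D_{1/\sigma}\mu$ is a solution on every $[t_0,\infty)$ with $t_0>0$.*

(iii) *The measure $\mu_{\alpha,1}$ has mass one. It equals $A_1\,g(A_2x^{-\alpha})\,dx/x$ for positive constants $A_1,A_2$, where $g$ is the density of the killing time $T_*$ of Remark 3.3.*

In particular, for $K(x,y)=x^{-\alpha}+y^{-\alpha}$ and **every** finite initial measure of mass one,
$$\sigma\,\mathsf D_\sigma c_t\to\mu_{\alpha,1},\qquad\sigma=t^{1/(1+\alpha)}.$$

### 1.5 Related works / Motivation

For the constant kernel, the standard coalescent is Kingman's [19]. The standard additive and multiplicative coalescents were constructed in [4] and [1], and their entrance boundaries were found in [5] and [3]. These works use representations specific to each kernel.

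Evans and Pitman [11], and Fournier and Löcherbach [15], construct coalescents with more general kernels from suitable infinite collections of positive masses. The closest result to Theorem 1.2 is due to Fournier [13]. He obtains by compactness a coalescent started from dust, for kernels comparable to $x^\lambda+y^\lambda$ with $0<\lambda<1$. That argument gives neither uniqueness nor convergence of the whole approximating sequence. We know of no earlier proof of these two properties for a non-solvable homogeneous kernel.

For Smoluchowski's equation, Menon and Pego [22] determined the domains of attraction for the solvable kernels. Self-similar profiles exist for many other kernels [10, 14]. Near the constant kernel, uniqueness of the profile is proved in [23, 24] and convergence in [8]. Laurençot [20] proved uniqueness of the profile for $2(xy)^{-\alpha}$.

For our kernels with $0<\alpha<1$, Cañizo and Mischler [7] showed that two profiles coincide if they have the same moments of orders $-\alpha$ and $0$ and are equivalent at the origin. They conjectured that equal masses suffice. Theorem 1.4 proves this for all $\alpha>0$, together with global convergence.

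Our starting point is the work of Marckert and Varin [21] on dispersion models. When masses arrive at uniform points of a circle and spread by local rules, the occupied blocks remain exchangeable. The neighbour hit by a growing block is therefore a uniformly chosen block. Moreover, the law of the configuration is a product of one-block probabilities, which they call *piling propensities*. They use this to show that the dispersion rule does not affect the law. An earlier instance is the link between parking and the additive coalescent [9].

Lemma 2.1 and Proposition 2.2 carry their idea over to blocks equipped with clocks. Our piling propensities have no closed form, and they do depend on the individual masses. The new step is to differentiate the product formula, which shows that this dependence vanishes when the masses are small.

Product forms for coagulation processes with other kernels are studied in [17]. The logarithm of the Laplace transform used in Section 4 also appears in one-dimensional coarsening [12, 16].

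## 2. The coalescent on a circle

Let $I$ be a set of $n$ labels, and let each nonempty $B\subset I$ carry a number $\tau_B\in(0,\infty)$. In this section these numbers are arbitrary.

Place the labels at independent uniform points of $\mathbb R/\mathbb Z$. Initially each label is a block. Each block $B$ *rings* at rate $1/\tau_B$. A ringing block merges with the next block clockwise, unless it is the only block, in which case the process is killed.

The state is a *necklace* on $I$, meaning a partition of $I$ with a cyclic order on its blocks. At time $0$, each of the $(n-1)!$ necklaces of singletons is equally likely.

For nonempty $J\subset I$, run the same process with the labels of $J$ only, and let $T_J$ be its killing time. Set
$$u_s(J)=\mathbb P(T_J>s),\qquad Q_s(J)=\mathbb P(T_J>s\text{ and there is one block at time }s).$$
Following [21], we call $Q_s(J)$ the piling propensity of $J$. We have
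$$\tau_J\,\partial_su_s(J)=-Q_s(J),\qquad\int_0^\infty Q_s(J)\,ds=\tau_J.\tag{2.1}$$
By convention $u(\emptyset)=Q(\emptyset)=\tau_\emptyset=0$. Sums over sets below run over nonempty sets.

### 2.1 On the distribution of the blocks

**Lemma 2.1.** *The partition of $I$, without its cyclic order, is a Markov chain. When there are $b\ge2$ blocks, two blocks $B,B'$ merge at rate $(1/\tau_B+1/\tau_{B'})/(b-1)$.*

*Proof.* We show by induction on the jumps that, given the history of the partition, the cyclic order is uniform. This holds initially. Suppose it holds with $b$ blocks. The ringing rates do not depend on the order, so the successor of the ringing block is uniform among the other $b-1$ blocks. Given this pair, gluing it is a bijection from the compatible cyclic orders onto the cyclic orders of the new partition. ∎

**Proposition 2.2.** *Put $w_s(B)=(|B|-1)!\,Q_s(B)$. The probability that the state at time $s$ is a given necklace $(B_1,\dots,B_b)$ equals*
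$$\frac1{(n-1)!}\prod_{j=1}^bw_s(B_j).\tag{2.2}$$
*Moreover,*
$$\partial_sw_s(B)=-\frac{w_s(B)}{\tau_B}+\sum_{A\subsetneq B}\frac{w_s(A)\,w_s(B\setminus A)}{\tau_A},\qquad w_0(B)=\mathbf 1_{|B|=1}.\tag{2.3}$$

*Proof.* First define $w$ by (2.3), recursively in $|B|$. Then (2.2) is correct at time $0$.

A necklace is left at rate $\sum_j1/\tau_{B_j}$. The transitions into it are indexed by $j$ and $A\subsetneq B_j$. Such a transition starts from the necklace in which $B_j$ is replaced by $(A,B_j\setminus A)$, and it has rate $1/\tau_A$. By the Leibniz rule, (2.2) solves the forward equation of this finite chain.

Taking $b=1$ gives $w_s(I)=(n-1)!\,Q_s(I)$. The same argument applies to every subset of $I$. ∎

The proof also allows some of the rates $1/\tau_B$ to be zero. For $\emptyset\ne B\subset J$, define
$$\nu_J(B)=\frac{(|B|-1)!\,(|J|-|B|)!}{|J|!},\qquad\kappa_s(J,B)=\nu_J(B)\,Q_s(B)=\frac{(|J|-|B|)!}{|J|!}\,w_s(B).$$

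**Lemma 2.3.** *For all $J$ and $s$, $\ \sum_{B\subset J}\kappa_s(J,B)\le1$.*

*Proof.* Add a label $\star$, and give rate zero to every block containing it. The weights of blocks not containing $\star$ are unchanged. A process containing $\star$ is never killed. By (2.2), the sum of $\prod w_s$ over the necklaces on $(J\setminus B)\cup\{\star\}$ is therefore $|J\setminus B|!$.

Now insert $B$ just after the block of $\star$. By (2.2) again, $\kappa_s(J,B)$ is the probability, in the process on $J\cup\{\star\}$, that the block following that of $\star$ is $B$. These events are disjoint. ∎

Summing (2.2) over all states gives
$$C_s(J):=(|J|-1)!\,u_s(J)=\sum_{\text{necklaces on }J}\ \prod_jw_s(B_j).\tag{2.4}$$

**Lemma 2.4.** *We have*
$$u_s(J)=Q_s(J)+\sum_{B\subsetneq J}\nu_J(B)\,Q_s(B)\,u_s(J\setminus B).\tag{2.5}$$
*If the $\tau_B$ depend smoothly on a parameter, and a dot denotes the derivative in that parameter, then*
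$$\dot C_s(J)=\dot w_s(J)+\sum_{B\subsetneq J}w_s(B)\,\dot C_s(J\setminus B).\tag{2.6}$$

*Proof.* Differentiating (2.4) gives a sum over necklaces with one marked block, which has weight $\dot w_s$. Either the marked block is alone, or we can remove the block $B$ that follows it. This gives (2.6).

Marking a label instead, and removing the block that follows its block, gives
$$|J|\,C_s(J)=|J|\,w_s(J)+\sum_{B\subsetneq J}w_s(B)\,|J\setminus B|\,C_s(J\setminus B).$$
Divide by $|J|!$ to obtain (2.5). ∎

### 2.2 On the effect of a change of rates

Under $\mathbb P_a$, let $J$ contain each label of $I$ independently with probability $a$. Equivalently, $J$ is the set of labels in a fixed arc of length $a$. The beta integral shows that, whenever $F(\emptyset)=0$,
$$\sum_{J\subset I}\nu_I(J)F(J)=\int_0^1\mathbb E_a[F(J)]\,\frac{da}a.\tag{2.7}$$

**Theorem 2.5.** *Let $(\tau_B)$ and $(\tau'_B)$ be two families on the same set $I$, with survival functions $u$ and $u'$. For every $s\ge0$,*
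$$\int_0^1\mathbb E_a\Big[\min(\tau_J,\tau'_J)\,\big|u_s(J)-u'_s(J)\big|\Big]\frac{da}a\ \le\ \int_0^1\mathbb E_a\big|\tau_J-\tau'_J\big|\,\frac{da}a.\tag{2.8}$$

*Proof.* Consider the family $\tau^\theta=(1-\theta)\tau+\theta\tau'$ for $\theta\in[0,1]$. All quantities below refer to $\tau^\theta$, and a dot is a derivative in $\theta$. Put
$$y_s(J)=\nu_I(J)\,\dot u_s(J)=\frac{(n-|J|)!}{n!}\,\dot C_s(J).$$
Then $y_0=0$.

By (2.1), $\tau^\theta_J\,\partial_sC_s(J)=-w_s(J)$. Differentiate in $\theta$, eliminate $\dot w_s(J)$ with (2.6), and multiply by $(n-|J|)!/n!$. Writing $A=J\setminus B$, we get
$$\tau^\theta_J\,\partial_sy_s(J)=-y_s(J)+\sum_{A\subsetneq J}y_s(A)\,\kappa_s(I\setminus A,\,J\setminus A)-\nu_I(J)\,(\tau'_J-\tau_J)\,\partial_su_s(J).$$

Multiply by the sign of $y_s(J)$ and sum over $J$. By Lemma 2.3 applied to $I\setminus A$, the middle term contributes at most $\sum_A|y_s(A)|$. This is cancelled by the first term. Hence, for almost every $s$,
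$$\frac d{ds}\sum_J\tau_J^\theta\,|y_s(J)|\le\sum_J\nu_I(J)\,|\tau'_J-\tau_J|\,|\partial_su_s(J)|.$$
Since $\int_0^\infty|\partial_su_s(J)|\,ds=1$, it follows that
$$\sum_J\nu_I(J)\,\tau^\theta_J\,|\dot u_s(J)|\le\sum_J\nu_I(J)\,|\tau'_J-\tau_J|.$$
Use $\tau_J^\theta\ge\min(\tau_J,\tau'_J)$, integrate over $\theta$, and apply (2.7). ∎

## 3. Proof of Theorem 1.2 and Corollary 1.3

The labels now carry masses $m_i>0$ with sum $x$. We set $m_B=\sum_{i\in B}m_i$ and $\tau_B=\tau(m_B)$. Write $u(\mathbf m,f)$ and $Q(\mathbf m,f)$ for the functions $s\mapsto u_s(I)$ and $s\mapsto Q_s(I)$. For functions of time, we use the norm
$$\|h\|=\int_0^\infty e^{-s}|h_s|\,ds.$$

The idea is that dust contributes a fraction $a$ of its mass to an arc of length $a$, however it is divided. The right side of (2.8) is therefore small for nearby configurations. We proceed in six steps.

**(A) Little time is spent with many blocks.**

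When there are $j$ blocks, at least $j/2$ of them have mass at most $2x/j$. The mean holding time is thus at most
$$\frac2j\,\tau(2x/j)\le4\int_j^{j+1}\tau(4x/y)\,\frac{dy}y.$$
Summing over $j$ gives
$$\mathbb E[\text{time spent with at least }b\text{ blocks}]\le4\Theta(4x/b),\qquad\|Q\|\le\|u\|\le\mathbb ET_I\le4\Theta(4x).\tag{3.1}$$

**(B) The mass of an arc.**

By Markov's inequality, $\mathbb P_a(m_J>x\sqrt a)\le\sqrt a$. Thus $\mathbb E_a\tau_J\le\tau(x\sqrt a)+\sqrt a\,\tau(x)$, and
$$\int_0^\eta\mathbb E_a[\tau_J]\,\frac{da}a\le2\Theta(x\sqrt\eta)+2\sqrt\eta\,\tau(x).\tag{3.2}$$
For two mass vectors on the same labels, computing the mean and variance gives
$$\mathbb E_a(m_J-m'_J)^2\le(x-x')^2+|m-m'|_2^2.\tag{3.3}$$

**(C) From survival probabilities to piling propensities.**

**Lemma 3.1.** *Let $f_k\to f$ and $f'_k\to f$, and fix $R,\varepsilon>0$. There is $\delta>0$ with the following property. Let $k\ge1/\delta$, and let $\mathbf m,\mathbf m'$ be finite configurations with total masses $x,x'\le R$. Let $u,Q$ refer to $(\mathbf m,f_k)$ and $u',Q'$ to $(\mathbf m',f'_k)$. If*
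$$|x-x'|+\min\big(\tau_k(x),\tau'_k(x')\big)\,\|u-u'\|\le\delta,$$
*then $\|u-u'\|+\|Q-Q'\|\le\varepsilon$.*

*Proof.* Otherwise there is a sequence of counterexamples with $\delta\to0$. We may assume that $x$ and $x'$ have a common limit $x_\infty$. If $x_\infty=0$, then (3.1) gives a contradiction.

If $x_\infty>0$, then $\|u-u'\|\to0$. By (2.3), the function $s\mapsto e^{s/\tau_k(x)}Q_s$ is non-decreasing, and $0\le Q\le1$. The same holds for $Q'$. By Helly's selection theorem, $Q$ and $Q'$ converge pointwise along a subsequence. By (2.1), their limits have the same primitive, so they agree almost everywhere. Hence $\|Q-Q'\|\to0$ along this subsequence, again a contradiction. ∎

**(D) The piling propensity is continuous on $\mathcal S$.**

**Proposition 3.2.** *Suppose that $f_k\to f$ and that finite configurations $\mathbf m^k$ converge to $\mathbf m=(x;m_1,\dots)\in\mathcal S$. Then $u(\mathbf m^k,f_k)$ and $Q(\mathbf m^k,f_k)$ converge in $\|\cdot\|$. The limits depend only on $(\mathbf m,f)$, and we denote them by $u(\mathbf m,f)$ and $Q(\mathbf m,f)$. If $x>0$, the convergence of $u$ is locally uniform in $s$.*

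*Proof.* For $x=0$, both limits vanish by (3.1). Assume $x>0$. Take a second sequence $(\mathbf m'^k,f'_k)$ with the same limit, and mark its quantities with primes. We omit the index $k$ when no confusion can arise. It suffices to prove that
$$\|u(I)-u'(I)\|\to0.\tag{3.4}$$
Indeed, Lemma 3.1 then gives the same statement for $Q$. Applying both statements to pairs of subsequences shows that the sequences are Cauchy.

*A common set of labels.* For fixed $k$, append masses equal to $\epsilon$ to the shorter list until the two lists have the same length. As $\epsilon\to0$, blocks consisting only of appended labels ring at rates tending to infinity. With probability tending to one, they are all absorbed before any other block rings, and the time this takes tends to zero. The masses of the original blocks change by $o(1)$. So the killing time converges in law to that of the original list.

Choose $\epsilon$ so that the added mass, and the norm of the change in $u$, are at most $1/k$. We may then assume that both ranked lists are indexed by the same set $I$, with $|m-m'|_2\to0$.

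*Most subsets.* By (3.3) and the local uniform convergence of $\tau_k$ and $\tau'_k$, we have $\mathbb E_a|\tau_J-\tau'_J|\to0$ boundedly for every $a$. The contribution of small $a$ to (2.8) is controlled by (3.2). So the right side of (2.8) tends to zero.

Integrate (2.8) against $e^{-s}ds$ and use $1/a\ge1$. Under the probability $\overline{\mathbb P}=\int_0^1\mathbb P_a\,da$, we find that
$$|m_J-m'_J|+\min(\tau_J,\tau'_J)\,\|u(J)-u'(J)\|\to0\quad\text{in probability}.$$
By Lemma 3.1 and boundedness,
$$\Delta_k:=\overline{\mathbb E}\big[\|u(J)-u'(J)\|+\|Q(J)-Q'(J)\|\big]\to0.$$

*The whole set.* Define
$$H_s=\int_0^1\mathbb E_a\big[Q_s(J)\,u_s(I\setminus J)\big]\frac{da}a.$$
The functions $u$ and $Q$ take values in $[0,1]$, and $\|Q(J)\|\le\tau_J$. Also, $J$ and $I\setminus J$ have the same law under $\overline{\mathbb P}$. Therefore
$$\|H-H'\|\le\int_0^\eta\mathbb E_a[\tau_J+\tau'_J]\,\frac{da}a+\frac{\Delta_k}\eta.$$
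Let $k\to\infty$ and then $\eta\to0$. By (3.2), $\|H-H'\|\to0$.

By (2.5) and (2.7), $H=u(I)-Q(I)\in[0,1]$. Equation (2.1) becomes $\tau_I\partial_su_s(I)=H_s-u_s(I)$, so
$$u_s(I)=e^{-s/\tau_I}+\frac1{\tau_I}\int_0^se^{-(s-r)/\tau_I}H_r\,dr.$$
Both $\tau_I$ and $\tau'_I$ tend to $\tau(x)>0$. Hence $u_s(I)-u'_s(I)\to0$ for each $s$, which gives (3.4). Local uniformity follows because $u(I)$ is Lipschitz with constant $1/\tau_I$. ∎

**Remark 3.3.** By (2.1) and (3.1), when $x>0$ the killing times converge in law to a finite variable with density $Q(\mathbf m,f)/\tau(x)$. For $f(x)=x^{-\alpha}$ and $\mathbf m=\mathbf 0$, we call this variable $T_*$. By homogeneity, pure dust of mass $x$ has killing time distributed as $x^\alpha T_*$.

**(E) The state at a small random time.**

Let $f_k\to f$, and let $\mathbf m^k\in\mathcal F$ converge to $\mathbf m\in\nabla$. Let $Y^k_s$ be the ranked block masses on the circle and $\beta_s$ the number of blocks. After killing, we keep the single block of mass one. Fix $\delta>0$, and let $\zeta$ be uniform on $[0,\delta]$, independent of the rest.

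**Lemma 3.4.** *The variables $Y^k_\zeta$ converge in law in the disjoint union of the spaces $\mathcal F_b$.*

*Proof.* For $b\ge2$, (3.1) gives $\mathbb P(\beta_\zeta\ge b)\le4\Theta_k(4/b)/\delta$. A state with a mass below $\eta$ has mean holding time at most $\tau_k(\eta)$, so
$$\mathbb P(\beta_\zeta=b,\text{ some mass is below }\eta)\le\tau_k(\eta)/\delta.$$
The sequence is therefore tight in the disjoint union. Since $\mathcal F_1$ is a single point, it remains to prove convergence of $\mathbb E[F(Y^k_\zeta);\beta_\zeta=b]$ for $b\ge2$. Here $F$ is a bounded continuous symmetric function of $b$ masses, vanishing when one of them is below some $\eta>0$.

For a probability vector $\mathbf a=(a_1,\dots,a_b)$, let $\mathbb P_{\mathbf a}$ put each label independently in $B_j$ with probability $a_j$. Dirichlet's integral over the simplex reads
$$\int\prod_ja_j^{|B_j|-1}\,d\mathbf a=\frac{\prod_j(|B_j|-1)!}{(n-1)!},\qquad d\mathbf a=da_1\cdots da_{b-1}.$$
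Each necklace corresponds to $b$ ordered partitions, so (2.2) gives
$$\mathbb E[F(Y^k_\zeta);\beta_\zeta=b]=\frac1b\int\frac{d\mathbf a}{a_1\cdots a_b}\ \mathbb E_{\mathbf a}\Big[F(m_{B_1},\dots,m_{B_b})\,\frac1\delta\int_0^\delta\prod_jQ_s(B_j)\,ds\Big].\tag{3.5}$$

Fix $\mathbf a$, and assign the $i$th largest mass to the same class for every $k$. The ranked masses in $B_j$ then converge in $\ell^2$. Their sum
$$m_{B_j}=a_j+\sum_im_i^k\,(\mathbf 1_{i\in B_j}-a_j)$$
converges in $L^2$. So the configuration carried by $B_j$ converges in probability in $\mathcal S$. By Proposition 3.2, $Q(B_j)$ converges in probability for $\|\cdot\|$. The inner expectation in (3.5) therefore converges.

By Markov's inequality, this expectation is bounded in absolute value by $\eta^{-1}\sup|F|\,\min_ja_j$. Since $\min_ja_j\le\prod_ja_j^{1/b}$, dominated convergence applies. ∎

**(F) Short times have little effect.**

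By Lemma 2.1, the $f_k$-coalescent is obtained from $Y^k$ by the time change
$$X^k_{\gamma(s)}=Y^k_s,\qquad\gamma(s)=\int_0^s\frac{dr}{\max(\beta_r-1,1)}\le s.\tag{3.6}$$

Put $\Sigma_t=|X^k_t|_2^2$. Mergers cannot decrease the partial sums of the ranked masses. Summation by parts then gives $\langle X^k_t-X^k_r,X^k_r\rangle_{\ell^2}\ge0$ for $r\le t$, whence
$$|X^k_t-X^k_r|_2^2\le\Sigma_t-\Sigma_r.\tag{3.7}$$

From a state with $j\ge2$ masses $m_i$, the next merger increases $\Sigma$ on average by
$$\frac2{j-1}\cdot\frac{\sum_if_k(m_i)\,m_i(1-m_i)}{\sum_if_k(m_i)}\le\frac2{j(j-1)}.$$
This is Chebyshev's sum inequality, since $f_k$ is non-increasing. Mergers from states with more than $b$ clusters thus contribute at most $2/b$ in expectation.

There are fewer than $b$ other mergers. Those whose ringing block has mass at most $\eta$ add at most $2\eta$ each. The remaining ones add at most $1$ each, and occur at rate at most $b^2f_k(\eta)$. Uniformly in $k$ and in the starting point,
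$$\mathbb E[\Sigma_t-\Sigma_0]\le\omega(t):=\inf_{b,\eta}\Big(\frac2b+2b\eta+tb^2\sup_kf_k(\eta)\Big),\qquad\omega(0+)=0.\tag{3.8}$$

**End of the proof of Theorem 1.2.**

Given $Y^k_\zeta$, the shifted process $(X^k_{\gamma(\zeta)+t})_{t\ge0}$ is an $f_k$-coalescent started from $Y_\zeta^k$. From a point of $\mathcal F_b$, the coalescent is a function of a finite chain on the partitions of $b$ labels. Its rates are continuous in the masses and in $f$. By Lemma 3.4, the finite-dimensional laws of the shifted process converge.

By (3.6)–(3.8),
$$\mathbb E\big|X^k_{\gamma(\zeta)+t}-X^k_t\big|_2^2\le\mathbb E[\Sigma_{t+\delta}-\Sigma_t]\le\omega(\delta).$$
Letting $\delta\to0$ shows that the finite-dimensional laws of $X^k$ converge. Interlacing two approximating sequences shows that the limits depend only on $(\mathbf m,f)$.

(i) Take $f_k=f$. For $F\in C(\nabla)$, the function $P_tF(\mathbf m)=\mathbb E_{\mathbf m}F(X_t)$ on $\mathcal F$ converges along every sequence that converges in $\nabla$. It therefore has a unique continuous extension to $\nabla$. Positivity, $P_t1=1$ and the semigroup property extend by density. Strong continuity follows from (3.7) and (3.8). So $(P_t)$ is a Feller semigroup. Its finite-dimensional laws are continuous in the starting point, and hence are the limits found above.

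(ii) We use Aldous's tightness criterion [18, Chapter 16]. On a compact state space, it is enough that the increment between any bounded stopping times $\theta_k$ and $\theta_k+\delta_k$ tends to zero in probability whenever $\delta_k\downarrow0$. This follows from the strong Markov property, (3.7) and (3.8). Tightness and finite-dimensional convergence give (ii).

(iii) For a finite starting point, (3.1) and (3.6) show that $X_t$ has more than $b$ clusters with probability at most $4\Theta(4/b)/t$. The set $\{m_1+\dots+m_b=1\}$ is closed in $\nabla$. So from every starting point, $X_t$ belongs to it with probability at least $1-4\Theta(4/b)/t$. Let $b\to\infty$, and note that the process never leaves $\mathcal F$ once it has entered it.

(iv) The monotone quantity $\Sigma_t$ has a limit as $t\downarrow0$. By (3.7), $X_t$ is Cauchy as $t\downarrow0$, so $X_{0+}$ exists. Given the past up to time $r>0$, the process $(X_{r+t})_{t\ge0}$ has law $\mathbb P^f_{X_r}$. Let $r\downarrow0$ and use the Feller property. ∎

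*Proof of Corollary 1.3.* Part (i) is Theorem 1.2 with $\mathbf m=\mathbf 0$.

For (ii), extend $f$ to $(0,1)$ by $f(1)/x$. This makes $f$ admissible and does not affect the process. We use Karamata's theorem [6]: if $h$ is locally bounded and regularly varying with index $\alpha>0$, then $\int_1^Lh(y)\,dy/y\sim h(L)/\alpha$. It gives $\Theta(L)\sim\tau(L)/\alpha$, and so
$$f^L(x):=f(Lx)/f(L)\longrightarrow x^{-\alpha}\qquad(L\to\infty)\tag{3.9}$$
in the sense of Definition 1.1. The rescaled process is the $f^n$-coalescent started from $n$ masses $1/n$, so Theorem 1.2(ii) applies. ∎

## 4. Asymptotics for Smoluchowski's equation

### 4.1 Random masses: a representation of the solution

Let $f$ be admissible and $c_0$ a nonzero finite measure. Put $N_0=\langle c_0,1\rangle$ and $p_0=c_0/N_0$. Give the labels $1,2,\dots$ independent masses of law $p_0$, and write $[n]=\{1,\dots,n\}$. Define measures on $(0,\infty)$ by
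$$p_s=\sum_{n\ge1}\frac1n\,\mathbb E\big[Q_s([n]);\,m_{[n]}\in\cdot\,\big],\qquad U_s=\sum_{n\ge1}\frac1n\,\mathbb E\big[u_s([n]);\,m_{[n]}\in\cdot\,\big].$$
By (2.1),
$$V_s:=U_0-U_s=\int_0^sfp_r\,dr.\tag{4.1}$$
A hat denotes the Laplace transform. Since $U_0=\sum_np_0^{*n}/n$, we have $\widehat U_0=-\log(1-\widehat p_0)$. In particular $U_0((0,1])<\infty$.

**Proposition 4.1.** *Each $p_s$ is a probability measure and each $V_s$ is finite. Equation (1.2) has a unique solution, given by*
$$c_{t(s)}=N(s)\,p_s,\qquad N(s)=N_0e^{-\langle V_s,1\rangle},\qquad t(s)=\int_0^s\frac{dr}{N(r)}.\tag{4.2}$$
*Moreover,*
$$1-\widehat p_s(q)=e^{-\widehat U_s(q)},\qquad N(s)\big(1-\widehat p_s(q)\big)=\Phi(q)\,e^{-\langle V_s,\,1-e^{-qx}\rangle}.\tag{4.3}$$

*Proof.* Take expectations in Lemma 2.3 with $J=[n]$. This gives $\sum_{j\le n}\mathbb EQ_s([j])/j\le1$, so $\langle p_s,1\rangle\le1$. Hence
$$\langle V_s,1\rangle\le U_0((0,1])+sf(1)<\infty.$$

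Let $p_s^{(n)}=\mathbb E[w_s([n]);m_{[n]}\in\cdot\,]/n!$ be the $n$th term of $p_s$. Then $p^{(1)}_s=e^{-sf}p_0$. For $n\ge2$, (2.3) and independence give
$$p_s^{(n)}=\int_0^se^{-(s-r)f}\sum_{j=1}^{n-1}(fp_r^{(j)})*p_r^{(n-j)}\,dr.$$
Summing over $n$, we obtain
$$p_s=e^{-sf}p_0+\int_0^se^{-(s-r)f}\big((fp_r)*p_r\big)\,dr.\tag{4.4}$$
Induction on the partial sums shows that every nonnegative solution of (4.4) dominates $p$.

Since $\langle p_r,f\rangle$ is locally integrable, (4.4) is equivalent to the integrated form of
$$\partial_sp_s=(fp_s)*p_s-fp_s.\tag{4.5}$$
In particular,
$$1-\langle p_s,1\rangle=\int_0^s\langle p_r,f\rangle\big(1-\langle p_r,1\rangle\big)\,dr.$$
Gronwall's lemma gives $\langle p_s,1\rangle=1$. By minimality, $p$ is the only solution of (4.4) consisting of probability measures.

With $N=\langle c,1\rangle$, equation (1.2) reads
$$\partial_tc=(fc)*c-Nfc-\langle c,f\rangle c.$$
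It implies $\partial_tN=-N\langle c,f\rangle$, so $N$ stays positive. The substitution $p=c/N$, $ds=N\,dt$ turns it into (4.5) together with $\partial_s\log N=-\langle p_s,f\rangle$, and conversely. The function $t(s)$ in (4.2) is an increasing bijection of $[0,\infty)$. This proves existence, uniqueness and (4.2).

Finally, (4.5) gives $\partial_s\log(1-\widehat p_s)=\widehat{fp_s}$. Integrating and using (4.1) yields (4.3). ∎

Let $(S_\ell)_{\ell\ge0}$ be the compound Poisson process with Lévy measure $c_0$; its Laplace exponent is $\Phi$. Let $\mathbf S_\ell\in\mathcal S$ consist of $S_\ell$ and the ranked jumps on $[0,\ell]$. For $n\ge1$, the Poisson weight $e^{-\ell N_0}(\ell N_0)^n/n!$ has integral $1/n$ against $d\ell/\ell$. Hence, on $(0,\infty)$,
$$U_s=\int_0^\infty\mathbb E\big[u_s(\mathbf S_\ell,f);\,S_\ell\in\cdot\,\big]\,\frac{d\ell}\ell.\tag{4.6}$$

### 4.2 Proof of Theorem 1.4

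Let $f$ and $c_0$ satisfy the assumptions of (i); such pairs exist for all $\alpha$ and $\rho$. The rescaled family
$$c^L_t=\Phi(1/L)^{-1}\,\mathsf D_L\,c_{t/(f(L)\Phi(1/L))}$$
solves (1.2) with the mobility $f^L$ of (3.9). A superscript $L$ marks its associated quantities. We have $U_0^L=\mathsf D_LU_0$ and
$$\Phi^L(q)=\Phi(q/L)/\Phi(1/L)\to q^\rho.$$

**(A) Convergence away from zero and infinity.**

Pointwise convergence of the Laplace exponents of subordinators to that of a subordinator implies convergence in Skorokhod space [18, Chapter 15]. So for each $\ell>0$, $\mathbf S^L_\ell$ converges in law in $\mathcal S$. The limit $\mathbf S_\ell^\infty$ is the configuration of the subordinator with exponent $q^\rho$, and its total mass is positive almost surely.

Since $\Phi^L(1)=1$, for $0<\eta<R$ we have
$$\mathbb P(S^L_\ell\in[\eta,R])\le\min\Big(\frac{\ell}{1-e^{-\eta}},\ e^{R-\ell}\Big).$$
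This bound is integrable against $d\ell/\ell$. By Proposition 3.2 and dominated convergence in (4.6), whenever $s_L\to s\ge0$,
$$U^L_{s_L}\longrightarrow U^\infty_s:=\int_0^\infty\mathbb E\big[u_s(\mathbf S^\infty_\ell,x^{-\alpha});\,S^\infty_\ell\in\cdot\,\big]\frac{d\ell}\ell\tag{4.7}$$
vaguely on $(0,\infty)$. The limit depends only on $\alpha$, $\rho$ and $s$. Put $V^\infty_s=U^\infty_0-U^\infty_s$.

**(B) Control of the two ends.**

By concavity of $1-\widehat p_0$,
$$\langle U_0,\,e^{-x/y}-e^{-2x/y}\rangle=\log\frac{1-\widehat p_0(2/y)}{1-\widehat p_0(1/y)}\le\log2.$$
Thus, for an absolute constant $C$ and all $y,L>0$,
$$U_0^L((y,2y])\le C.\tag{4.8}$$
By (4.1),
$$V_s^L((R,\infty))\le sf^L(R)\to sR^{-\alpha}.\tag{4.9}$$

By (3.1), a configuration of total mass $x$ has $u_s\le4\Theta(4x)/s$. Apply this with $f^L$, for which $\Theta^L(y)=\Theta(Ly)/\tau(L)$. Splitting $(1,\eta L]$ into dyadic intervals and using (4.8), we get for large $L$
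$$U^L_s((0,\eta])\le\frac4{s\,\tau(L)}\int_{(0,\eta L]}\Theta(4x)\,U_0(dx)\le\frac4{s\,\tau(L)}\Big(\Theta(4)\,U_0((0,1])+C'\int_1^{16\eta L}\Theta(y)\,\frac{dy}y\Big).$$
Two applications of Karamata's theorem give
$$\limsup_{L\to\infty}U_s^L((0,\eta])\le C_\alpha\,\eta^\alpha/s.\tag{4.10}$$

**(C) Convergence of the solutions.**

Let $s_L\to s>0$ and $q>0$. By (4.7), (4.8) and (4.10),
$$\widehat U^L_{s_L}(q)\to\widehat U_s^\infty(q)<\infty.$$
By (4.7), (4.8) and (4.9),
$$\langle V^L_{s_L},1-e^{-qx}\rangle\to\langle V_s^\infty,1-e^{-qx}\rangle<\infty.$$
Taking $q=1$ in (4.3) shows that $N^L(s_L)$ has a limit $N^\infty(s)\in(0,\infty)$. For general $q$,
$$1-\widehat p^L_{s_L}(q)\longrightarrow e^{-\widehat U_s^\infty(q)}=\frac{q^\rho}{N^\infty(s)}\,e^{-\langle V_s^\infty,\,1-e^{-qx}\rangle}.\tag{4.11}$$
The first expression for the limit tends to $1$ as $q\to\infty$, and the second tends to $0$ as $q\to0$. So $p^L_{s_L}$ converges weakly to a probability measure $p_s^\infty$ on $(0,\infty)$.

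Each $N^L$ is non-increasing, so dominated convergence gives
$$t^L(s)\to t^\infty(s):=\int_0^s\frac{dr}{N^\infty(r)}.$$
The function $t^\infty$ is a continuous increasing bijection of $[0,\infty)$, so the inverse functions converge locally uniformly. Define $c^\infty_{t^\infty(s)}=N^\infty(s)p_s^\infty$. We have shown that
$$c^L_{t_L}\to c_t^\infty\quad\text{weakly, whenever }t_L\to t>0.\tag{4.12}$$
Set $\mu_{\alpha,\rho}=c_1^\infty$. Taking $L=\sigma$ and $t_L=tf(\sigma)\Phi(1/\sigma)\to1$ proves (i).

**(D) Identification of the limit.**

Fix $z>0$. Comparing (4.12) at the scales $L$ and $zL$, and using regular variation, gives
$$c^\infty_t=z^\rho\,\mathsf D_z\,c^\infty_{z^{\alpha+\rho}t}.$$
This is the self-similar form in (ii). By (4.11), $\langle\mu_{\alpha,\rho},1-e^{-qx}\rangle\sim q^\rho$ as $q\downarrow0$.

For $0<s<s'$, identity (4.1) passes to the vague limit:
$$U_s^\infty-U_{s'}^\infty=\int_s^{s'}x^{-\alpha}p_r^\infty\,dr.\tag{4.13}$$
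This measure is finite by (4.9) and (4.10). Inserting (4.13) in (4.11) gives
$$\partial_s\log(1-\widehat p_s^\infty)=\widehat{x^{-\alpha}p_s^\infty},\qquad\partial_s\log N^\infty(s)=-\langle p_s^\infty,x^{-\alpha}\rangle.$$
The first identity is the Laplace transform of (4.5). As in Proposition 4.1, it follows that $c^\infty$ solves (1.2) on each $[t_0,\infty)$ with $t_0>0$.

Suppose that $\mu$ is another measure with the properties in (ii). Apply (i) to its self-similar solution, started at time $1$. The rescaled solution converges both to $\mu$ and to $\mu_{\alpha,\rho}$. This proves (ii).

Finally, let $\rho=1$. The mass of $\mu_{\alpha,1}$ is one because $\langle\mu_{\alpha,1},1-e^{-qx}\rangle\sim q$. The limiting subordinator is a unit drift, so $\mathbf S^\infty_\ell$ is pure dust of mass $\ell$. By (4.7) and Remark 3.3,
$$U_s^\infty(dx)=\mathbb P(T_*>sx^{-\alpha})\,\frac{dx}x.$$
Comparing with (4.13) gives
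$$p_s^\infty(dx)=g(sx^{-\alpha})\,\frac{dx}x\tag{4.14}$$
for almost every $s$. Both sides are vaguely continuous in $s$, so this holds for all $s>0$. Choosing $s$ with $t^\infty(s)=1$ proves (iii). ∎

**Remark 4.2.** Since (4.14) is a probability measure, the change of variable $y=sx^{-\alpha}$ gives the exact identity $\mathbb E[1/T_*]=\alpha$.

## Conclusion

On the circle, the law of the coalescent factorises into piling propensities. These cannot be computed in general, but Theorem 2.5 controls their dependence on the rates through the masses of random arcs. An arc does not detect how dust is divided. This yields both the uniqueness of the standard coalescent and the scaling hypothesis.

The argument has two restrictions. The sum form (1.1) is needed in Lemma 2.1, where a ringing block joins a uniformly chosen partner. Admissibility keeps the killing time tight as the number of labels grows. Section 2 holds for arbitrary rates, but Section 3 does not apply to increasing mobilities. In particular, we do not decide whether the coalescent constructed in [13] is unique.

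## Appendix: Table of notation

| Notation | Meaning | Defined in |
|---|---|---|
| $f,\ \tau,\ \Theta$ | mobility, $1/f$, and $\int_0^y\tau(z)\,dz/z$ | Definition 1.1 |
| $\mathcal S,\ \nabla,\ \mathcal F$ | configurations; those of mass one; finite ones of mass one | Section 1.2 |
| $T_J,\ u_s(J),\ Q_s(J)$ | killing time, survival probability, piling propensity | Section 2 |
| $w_s,\ \nu_J,\ \kappa_s,\ C_s$ | weights derived from the product formula | Section 2.1 |
| $\mathbb P_a$ | law of the set of labels in an arc of length $a$ | Section 2.2 |
| $X,\ Y$ | the coalescent in its own clock and in the circle's clock | (3.6) |
| $c_t,\ \Phi,\ \mathsf D_\sigma$ | solution, transform of $c_0$, dilation | Section 1.4 |
| $p_s,\ U_s,\ V_s$ | normalised solution and its auxiliary measures | Section 4.1 |
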